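\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\I}{\mathrm{i}}
\newcommand{\hf}{\tfrac12}
\renewcommand{\Re}{\operatorname{Re}}
\begin{document}
\title{Exact stability border of the grid state in the concave and convex Self-Organizing Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly when the regular grid is a stable state of Kohonen's Self-Organizing Map and of its coordinatewise concave and convex variant. The result holds for uniform input on periodic arrays, in every dimension $d\ge2$ and for all exponents $0\le K\le7$. For Kohonen's rule, the variance of the neighborhood must be at least one sixth of the squared aspect ratio of the cells; below this border, large arrays with free boundaries are unstable too. At learning rate $\varepsilon$, the border separates lifetimes exponential in $1/\varepsilon$ from lifetimes of order at most $\varepsilon^{-1}\ln(1/\varepsilon)$.
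\end{abstract}

\noindent
To train a Self-Organizing Map (SOM) \cite{kohonen} one has to choose a learning rate $\varepsilon$ and a neighborhood width $\sigma$, and one would like to know which choices keep an ordered map in place. Molle and Claussen \cite{mc} studied this by simulation, for the SOM and for the concave and convex learning of Zheng and Greenleaf \cite{zg} with exponents $0\le K\le2$. They saw the admissible learning rate drop sharply below a critical width, confirming an observation of Villmann, and they found the stable range to shrink for $K<1$ and to grow for $K>1$. No formula for a border was obtained. Here we prove that the grid state has a critical width, compute it, and show that it depends on $K$ in the observed direction.

\paragraph*{\sl The learning rule and the grid state. --}
A stimulus $v\in\mathbb R^d$ selects the neuron $s=s(v)$ with the nearest weight vector, and all weights move according to
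\begin{equation}\label{rule}
w_r^{\sf new}=w_r+\varepsilon\,g_{r-s}\,\varphi(v-w_r),\qquad g_r=\prod_{i=1}^d h_{r_i},\qquad h_j=q^{j^2},
\end{equation}
where $q=e^{-\beta}$ and $\beta=1/(2\sigma^2)$. The function $\varphi$ is the $K$-th power. The power of a vector can be taken coordinatewise, applying $\varphi(x)={\rm sgn}(x)|x|^K$ to each entry, or radially, as in \cite{vc}. For $K=1$ both give Kohonen's rule. We use the coordinatewise power, except in Proposition~\ref{radial}.

The array has $N_1\times\dots\times N_d$ neurons. Except in Theorem~\ref{free} it is periodic: the input is uniform on a torus with sides $N_i\delta_i$, the weights are continued to $r\in\mathbb Z^d$ by $w_{r+N_ie_i}=w_r+N_i\delta_ie_i$, and a stimulus acts together with its periodic images. Up to the factor $\varepsilon/\text{volume}$, the mean update is
\[
F_r(w)=\int g_{r-s(v)}\,\varphi(v-w_r)\,dv .
\]
By symmetry $F$ vanishes on the {\sl grid} $w_r=(\delta_1r_1,\dots,\delta_dr_d)$. Its cells have aspect ratio $R=\max_{i,l}\delta_i/\delta_l$.

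\paragraph*{\sl Stability, and what is known. --}
We call the grid {\sl stable} if all eigenvalues of the Jacobian of $F$ have negative real part, apart from those of the rigid translations. It is {\sl unstable} if some eigenvalue has positive real part. Theorem~\ref{life} translates these notions into statements on the stochastic rule (\ref{rule}).

For the one-dimensional SOM, convergence to a unique ordered state is known under wide conditions \cite{bfp}. Ritter and Schulten \cite{rs} diagonalized the linearized SOM on a periodic square lattice by Fourier transformation and located the onset of folding into an additional input dimension; see also \cite{dhv,schew}. Lemma~\ref{symbol} below follows their method and extends their matrix to general $K$, $d$ and $R$. For free boundaries and $d=2$, Fort and Pag\`es \cite{fp} proved grids to be unstable in two cases: without neighborhood interaction, excepting the smallest arrays, and for large, sufficiently elongated arrays. The survey \cite{cfp} lists the square grid with uniform input as a case without any result. We know of no earlier exact critical width, and of no theorem on the stability of these grids for $K\ne1$.

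\paragraph*{\sl The stability border. --}
Two numbers decide the question. The first is the variance of the neighborhood function,
\[
V=\frac1H\sum_{j\in\mathbb Z}j^2h_j,\qquad H=\sum_{j\in\mathbb Z}h_j .
\]
For the second, write a real $x$ as $j+t$ with $j\in\mathbb Z$ and $|t|\le\hf$. Let $\mu$ be the probability measure $h_j\,d\varphi(x)/Z$, where $d\varphi$ is a point mass at $0$ if $K=0$. With $\omega_m=h_m-h_{m+1}$ for $m\ge0$, the normalization is $Z=2\sum_m\omega_m\varphi(m+\hf)$. Put
\[
\Theta=\int(\tfrac14-t^2)\,d\mu\ \in\ (0,\tfrac14].
\]

\begin{theorem}\label{main}
Let $d\ge2$, $\sigma>0$ and $0\le K\le7$.
\begin{itemize}
\item[(a)] If $V\ge R^2\Theta$, the grid is stable for all array sizes.
\item[(b)] If $V<R^2\Theta$, it is unstable once all $N_i$ are large enough.
\item[(c)] For $R=1$, the condition in (a) is equivalent to $\sigma\ge\sigma_c(K)$, where $\sigma_c(K)$ is the unique root of $V=\Theta$. One has $\sigma_c(K)>\sigma_c(1)$ for $K<1$ and $\sigma_c(K)<\sigma_c(1)$ for $K>1$.
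\end{itemize}
\end{theorem}

The border does not depend on the dimension. For $K=0,1,3$ the integral $\Theta$ is elementary:
\[
\begin{array}{c|ccc}
K&0&1&3\\ \hline
\Theta&1/4&1/6&(20V+1)/(120V+10)\\
V\text{ at }\sigma_c&1/4&1/6&(5+\sqrt{145})/120\\
\sigma_c\text{ (rounded)}&0.525&0.466&0.448
\end{array}
\]
In particular, for Kohonen's rule the largest aspect ratio that is stable at all sizes is $\sqrt{6V}$.

\paragraph*{\sl Linearization around the grid. --}
Let $\bar\varphi_j=\int_{-1/2}^{1/2}\varphi(j+t)\,dt$, and define probabilities $\pi_j$, $j\ge0$, by
\[
Z\pi_j=\omega_{j-1}\varphi(j-\hf)+\omega_j\varphi(j+\hf),\qquad\omega_{-1}=0 .
\]
For $|k|\le\pi$ we need $S(k)=\sin^2(k/2)$ and the four transforms
\begin{align*}
p(k)&=\frac1H\sum_{j\in\mathbb Z}h_j\cos jk,& A(k)&=\sum_{j\ge0}\pi_j\cos jk,\\
E(k)&=\frac2Z\sum_{j\ge1}h_j\bar\varphi_j\sin jk,& Q(k)&=\int(\tfrac14-t^2)\cos jk\,d\mu .
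\end{align*}
Clearly $|Q|\le Q(0)=\Theta$, and $A(k)<1$ for $k\ne0$. For a wave vector $k\in[-\pi,\pi]^d$ write $S_l=S(k_l)$ and $P_i=\prod_{l\ne i}p(k_l)$.

\begin{lemma}\label{symbol}
$F$ is differentiable at the grid. On displacements $u_{r,i}=\delta_iU_ie^{\I k\cdot r}$ its Jacobian acts on $U$ as $\hat J(k)={\rm diag}(\kappa_i)\,(T(k)-1)$, where $\kappa_i>0$ and
\begin{align*}
T_{ii}&=P_i\Big[A(k_i)+2Q(k_i)\sum_{l\ne i}(\delta_i/\delta_l)^2S_l\Big],\\
T_{il}&=-P_i\,E(k_i)\sin k_l\qquad(l\ne i).
\end{align*}
\end{lemma}

\begin{proof}
A small displacement $u$ changes the winner only in layers of thickness $O(|u|)$ along the faces of the rectangular cells. The parts of these layers near an edge have volume $O(|u|^2)$ per cell. Elsewhere, the face between adjacent cells $s,s'$ moves towards $s'$ by $n_{ss'}(v)+O(|u|^2)$, where
\[
n_{ss'}(v)=\frac{(v-w_s)\cdot u_s-(v-w_{s'})\cdot u_{s'}}{|w_{s'}-w_s|}.
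\]
The Gaussian weights make the errors summable. Thus, up to $o(|u|)$, the change of $F_r$ is
\begin{equation}\label{jac}
-\int g_{r-s(v)}D\varphi(v-w_r)\,u_r\,dv+\sum_{\rm faces}(g_{r-s}-g_{r-s'})\int_{\rm face}\varphi(v-w_r)\,n_{ss'},
\end{equation}
with $D\varphi$ read as a measure for $K=0$. Write $v_j=\delta_j(s_j+t_j)$. For the plane wave and $s'=s+e_l$,
\[
\frac{n_{ss'}}{\delta_l}=e^{\I k\cdot s}\Big[\frac{1+e^{\I k_l}}2\,U_l+(1-e^{\I k_l})\sum_{j\ne l}(\delta_j/\delta_l)^2t_jU_j\Big].
\]
Take $r=0$ and component $i$ of (\ref{jac}). All sums factorize over the coordinates. We divide by $\delta_i\kappa_i$, where $\kappa_i=ZH^{d-1}\delta_i^{K-1}\delta_1\cdots\delta_d$. The first term becomes $-U_i$.

On faces with $l=i$ the $i$-th component of $\varphi$ is constant, so the terms with $t_j$ integrate to zero. What remains is $P_iA(k_i)U_i$, because
\begin{equation}\label{Asum}
ZA(k)=\sum_{j\in\mathbb Z}(h_j-h_{j+1})\,\varphi(j+\hf)\,e^{\I jk}\,\frac{1+e^{\I k}}2 .
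\end{equation}

On faces with $l\ne i$ only the terms in $U_l$ and $U_i$ survive. The sum over $s_l$ gives $Hp(k_l)$ times $\I\sin k_l$ and $4S_l$, respectively. The sum over $s_i$ gives $\I ZE(k_i)$ and $ZQ(k_i)/2$, respectively; here we use $2\int t\,\varphi(j+t)\,dt=\int(\tfrac14-t^2)\,d\varphi$ on each cell. Every other coordinate $m$ contributes $Hp(k_m)$.
\end{proof}

The wave vectors of the array are $k_i\in2\pi\mathbb Z/N_i$, and $k=0$ belongs to the translations.

\begin{lemma}\label{basic}
For $|k|\le\pi$ we have $p(k)>0$ and
\begin{equation}\label{bounds}
1-2VS\le p\le e^{-2VS},\qquad 2V\sinh\beta\ge1,\qquad|A+E\sin k|\le\cos\frac k2 .
\end{equation}
\end{lemma}

\begin{proof}
Jacobi's triple product identity gives
\begin{equation}\label{jacobi}
p(k)=\prod_{m\ge1}\big(1-\alpha_mS(k)\big),\qquad\alpha_m=\cosh^{-2}\big((m-\hf)\beta\big)<1 .
\end{equation}
Comparing the terms of order $k^2$ shows $\sum\alpha_m=2V$, and the claims on $p$ follow. Next,
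\[
\tanh m\beta-\tanh(m-1)\beta=\frac{\sinh\beta}{\cosh m\beta\,\cosh(m-1)\beta}\le\alpha_m\sinh\beta ,
\]
and summing over $m$ proves the second bound. Finally, sum (\ref{Asum}) by parts and insert $\bar\varphi_j=\hf[\varphi(j+\hf)+\varphi(j-\hf)]-\int_{\text{cell }j}t\,d\varphi$. This yields
\[
A+E\sin k=\cos\tfrac k2\int e^{\I jk}\big(\cos\tfrac k2+2\I t\sin\tfrac k2\big)\,d\mu ,
\]
where the integrand has modulus at most one.
\end{proof}

\paragraph*{\sl Shear waves and the Kohonen case. --}
The grid fails when its rows begin to slide along each other. To prove Theorem~\ref{main}(b), choose $i\ne l$ with $\delta_i/\delta_l=R$ and let the wave vector be $ke_l$. By Lemma~\ref{symbol}, $U=e_i$ is an eigenvector with eigenvalue
\[
\kappa_i\big[p(k)(1+2R^2\Theta S)-1\big]\ \ge\ 2\kappa_iS\,\big[R^2\Theta-V-2R^2\Theta VS\big].
\]
If $V<R^2\Theta$, this is positive for $k=2\pi/N_l$ with $N_l$ large. The argument works for every $K\ge0$.

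For part (a) we must show that no other wave, in any direction, fails earlier. Assume $V\ge R^2\Theta$. Let $k\in[-\pi,\pi]^d$ be nonzero, and suppose that $\hat J(k)U=\lambda U$ with $U\ne0$ and $\Re\lambda\ge0$. Put
\[
z_i=\sin k_i,\qquad y_i=E(k_i)z_i,\qquad X_i=2V\sum_{l\ne i}S_l .
\]
Row $i$ of the eigenvalue equation reads $\nu_iU_i=-E(k_i)\,z\cdot U$, where
\[
\nu_i=\frac{1+\lambda/\kappa_i}{P_i}-A(k_i)-y_i-2Q(k_i)\sum_{l\ne i}(\delta_i/\delta_l)^2S_l .
\]
The last term has modulus at most $X_i$, and $1/P_i\ge e^{X_i}\ge1+X_i+X_i^2/2$. Hence
\begin{equation}\label{nu}
\Re\nu_i\ \ge\ 1-A(k_i)-y_i+X_i^2/2\ >\ 0 .
\end{equation}
Positivity follows from (\ref{bounds}), because $k_i\ne0$ or $X_i>0$. So $z\cdot U\ne0$, since otherwise $U=0$, and we obtain $1+\sum_iy_i/\nu_i=0$. As $0<\Re(1/\nu_i)\le1/\Re\nu_i$, this forces
\begin{equation}\label{secular}
\sum_{i:\,y_i<0}\frac{|y_i|}{\Re\nu_i}\ \ge\ 1 .
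\end{equation}
For $K=1$ we have $E=-p'$, and (\ref{jacobi}) gives
\begin{equation}\label{psi}
E(k)=p(k)\,\psi(k)\sin k,\qquad\psi=\frac12\sum_m\frac{\alpha_m}{1-\alpha_mS}>0 .
\end{equation}
Thus no $y_i$ is negative, and (\ref{secular}) is impossible. This proves (a) for the SOM.

\paragraph*{\sl Concave and convex learning. --}
For other exponents $E(k)\sin k$ can be negative, and many coordinates could contribute to (\ref{secular}) together. The following estimate excludes this in all dimensions at once.

\begin{lemma}\label{key}
For $0\le K\le7$ and $0<|k|\le\pi$,
\[
-E(k)\sin k<2V\,S(k)\sqrt{2(1-A(k))}.
\]
\end{lemma}

\begin{proof}
Both sides are even, so let $k>0$. Then
\[
-\frac{E\sin k}S=\frac2Z\sum_{j\ge1}h_j\bar\varphi_j\,\big(-2\cot\tfrac k2\,\sin jk\big).
\]
A term is positive only if $x=jk/2$ exceeds $\pi/2$, which requires $j\ge2$. In that range $|\cos x|\le\min(1,x-\pi/2)\le x/(1+\pi/2)<0.39\,x$. With $\cot(k/2)\le2/k$ we get
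\begin{equation}\label{term}
-2\cot\tfrac k2\,\sin jk\le4j\,|\sin x|\,\frac{|\cos x|}x\le1.56\,j\,|\sin(jk/2)| .
\end{equation}

We now compare $h_j\bar\varphi_j$ with $\pi_j$ for $j\ge2$. Write $j\pm\hf=\varrho e^{\pm\vartheta}$, so that $2\varrho\sinh\vartheta=1$. Then
\[
\frac{\bar\varphi_j}{\varrho^K}=\frac{\sinh(K+1)\vartheta}{(K+1)\sinh\vartheta}.
\]
This is nondecreasing in $K$ and in $\vartheta$. It is therefore largest at $K=7$, $j=2$, where it equals $(2.5^8-1.5^8)/(8\cdot3.75^{7/2})<1.84$. On the other hand,
\[
\omega_{j-1}=h_j\big(e^{(2j-1)\beta}-1\big),\qquad\omega_j\ge h_j\big(1-e^{-(2j-1)\beta}\big).
\]
The inequality of arithmetic and geometric means, the convexity of $\sinh$ and (\ref{bounds}) give
\[
Z\pi_j\ge4h_j\varrho^K\sinh\big((j-\hf)\beta\big)\ge3j\,h_j\varrho^K\sinh\beta\ge\frac{3j\,h_j\varrho^K}{2V}.
\]
Combine this with (\ref{term}), and note that $2\cdot1.56\cdot1.84/3<1.92$. By the Cauchy--Schwarz inequality,
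\[
-\frac{E\sin k}S\le1.92\cdot2V\sum_j\pi_j|\sin(jk/2)|\le1.92\cdot2V\sqrt{\frac{1-A}2}.
\]
The right side is $0.96\cdot2V\sqrt{2(1-A)}$, and $A<1$.
\end{proof}

We can now finish part (a). Let $y_i<0$, so that $k_i\ne0$. If $X_i>0$, Lemma~\ref{key} gives
\[
1-A(k_i)+X_i^2/2\ \ge\ X_i\sqrt{2(1-A(k_i))}\ >\ \frac{|y_i|}{S_i}\sum_{l\ne i}S_l .
\]
If $X_i=0$, the strict inequality between the outer terms is trivial. By (\ref{nu}),
\[
\frac{|y_i|}{\Re\nu_i}<\frac{S_i}{S_1+\dots+S_d}.
\]
Summing over $i$ contradicts (\ref{secular}). \qed

\paragraph*{\sl The critical width. --}
It remains to prove Theorem~\ref{main}(c). We first show that
\begin{equation}\label{sign}
\Theta>\tfrac16\quad(K<1),\qquad\Theta<\tfrac16\quad(K>1).
\end{equation}
For $K=0$ we have $\Theta=\frac14$. For $K>0$ use the odd, $1$-periodic function $B(x)=t(\frac14-t^2)/3$, whose derivative is $\frac1{12}-t^2$. Since $h_j=\sum_{m\ge|j|}\omega_m$, integration by parts gives
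\[
Z(\Theta-\tfrac16)=-2\sum_{m\ge0}\omega_m\int_0^{m+1/2}B\,\varphi''\,dx .
\]
On $(0,m+\hf)$ the function $B$ consists of mirror-image lobes of alternating sign, the first and the last being positive. The function $\varphi''$ is monotone there and has the sign of $K-1$. Pair each negative lobe with its neighbor on the side where $|\varphi''|$ is larger. One positive lobe is left over, so each integral has the sign of $K-1$. This proves (\ref{sign}).

Next, $q\,\partial_q\ln V\ge1-V$ because $j^4\ge j^2$, and $V$ increases from $0$ to $\infty$ with $\sigma$. Meanwhile $\Theta\le\frac14$, and $\Theta\to1/(2K+4)$ as $\sigma\to0$. Hence $V=\Theta$ has a root. For uniqueness it suffices to show $q\,\partial_q\ln\Theta<1-V$ at every root. This is trivial for $K=0$, so let $K>0$.

Let $\mu_j$ be the mass of the cells $\pm j$, and let $\theta_j\le\frac14$ be the conditional mean of $\frac14-t^2$ on them. Then $\theta_0=1/(2K+4)$ and $\sum_j\mu_j(\theta_j-\Theta)=0$, so
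\begin{align*}
q\,\partial_q\ln\Theta&=\sum_{j\ge0}\mu_j\,j^2(\theta_j/\Theta-1)\\
&=\mu_0(1-\theta_0/\Theta)+\sum_{j\ge2}\mu_j(j^2-1)(\theta_j/\Theta-1).
\end{align*}
We have $\Theta^2<\theta_0$: for $K\le1$ because $\frac1{16}<\frac16$, and for $1<K\le7$ by (\ref{sign}), because $\frac1{36}<\frac1{18}$. At a root, the first term is therefore less than $\mu_0(1-V)$.

At a root we also have $2q/(1+2q)\le V\le\frac14$. Hence $q\le\frac16$, $\Theta\ge3q/2$ and $\theta_j/\Theta\le1/(6q)$. For $j\ge2$ the ratio
\[
\frac{\mu_j}{\mu_1}=q^{j^2-1}\,\frac{\int_{2j-1}^{2j+1}x^{K-1}dx}{\int_1^3x^{K-1}dx}
\]
increases with $K$, so it is at most $q^{j^2-1}(2j+1)^7/2186$. The sum over $j\ge2$ is thus at most
\[
\frac{\mu_1}{2186}\sum_{j\ge2}(j^2-1)(2j+1)^7\,6^{1-j^2}<\mu_1(0.497+0.002)<\mu_1(1-V).
\]
So the root is unique. Its position relative to $\sigma_c(1)$ follows from (\ref{sign}) and the monotonicity of $V$. \qed

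\paragraph*{\sl Arrays with free boundaries. --}
Now let $K=1$, let the array be finite and not periodic, and let the input be uniform on the box $\prod_i[0,N_i\delta_i]$. A grid state is a product of ordered equilibria of one-dimensional chains. Such states exist and are equilibria \cite{bfp,fp}, but they are not equidistant.

\begin{theorem}\label{free}
Fix $d\ge2$, $\sigma$ and the $\delta_i$, and let $\min_iN_i\to\infty$. The empirical distribution of the eigenvalues of the Jacobian at a grid state converges weakly to the distribution of the eigenvalues of $\hat J(k)$, with $k$ uniform on $[-\pi,\pi]^d$.

If $V<R^2/6$, the fraction of eigenvalues with positive real part stays bounded away from zero. If $V\ge R^2/6$, the fraction with nonnegative real part tends to zero.
\end{theorem}

Thus the $N\times N$ grid on the unit square is unstable for all large $N$ whenever $\sigma<\sigma_c(1)$. Large arrays on the unit square with a fixed side ratio above $\sqrt{6V}$ are unstable too. For uniform input and Gaussian neighborhoods, this extends the first instability of \cite{fp} to positive widths and gives the second an explicit constant. The proof needs control of the chain.

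\begin{lemma}\label{chain}
Let $0<x_1<\dots<x_N<N$ be an equilibrium of the Kohonen chain with input uniform on $[0,N]$, and let $\Delta_a=x_{a+1}-x_a$. Then $|x_a-a|\le C$ and $\Delta_a\ge c>0$, with constants depending only on $\sigma$. Moreover $\Delta_a\to1$ as $\min(a,N-a)\to\infty$.
\end{lemma}

\begin{proof}
Put $b_i=(x_i+x_{i+1})/2$ for $0<i<N$, $b_i=0$ for $i\le0$, and $b_i=N$ for $i\ge N$. The equilibrium condition at neuron $a$ is
\[
\sum_{m\ge0}\omega_m\big[(b_{a+m}-x_a)^2-(x_a-b_{a-1-m})^2\big]=0 .
\]
Subtract $(m+\hf)^2$ from both squares and factorize. With $\eta_a=x_a-a+\hf$ we get
\[
\sum_{i\in\mathbb Z}\gamma_i\,(b_i-i-\eta_a)=0,\qquad\gamma_i=\omega_m\big(|b_i-x_a|+m+\hf\big),
\]
where $m+\hf=|i-a+\hf|$. For $0<i<N$ we have $b_i-i=(\eta_i+\eta_{i+1})/2$.

Suppose that $\eta$ has a positive maximum at $a$. Then all terms with $i>0$ are nonpositive, so $\eta_a$ is at most the $\gamma$-weighted mean of $|i|$ over $i\le0$. From $(1-q)h_m\le\omega_m\le h_m$ we obtain $\gamma_{-l}/\gamma_0\le(1+2l)q^{l^2}/(1-q)$, so this mean is bounded. Reflection of the interval gives the lower bound on $\eta$. Hence $|x_a-a|\le C$.

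Let $\ell_j$ and $c_j$ be the length and midpoint of $[b_{j-1},b_j]$, and put $M_a=\sum_jh_{a-j}\ell_j$. The equilibrium condition also reads $\sum_jh_{a-j}\ell_j(c_j-x_a)=0$. Subtracting the conditions at $a$ and $a+1$ gives
\begin{equation}\label{gap}
\Delta_a\,\frac{M_a+M_{a+1}}2=\sum_j|h_{a+1-j}-h_{a-j}|\;|c_j-b_a|\;\ell_j .
\end{equation}
The $M_a$ are bounded above. The right side is bounded below, because the cells with $|j-a|$ below some constant cover a unit interval next to $b_a$. Hence $\Delta_a\ge c$.

Finally, suppose that $\Delta_a$ stays away from $1$ along a sequence with $\min(a,N-a)\to\infty$. Recenter at $a$ and pass to a subsequence. The limit is a chain on $\mathbb Z$ that satisfies (\ref{gap}), has bounded $x_j-j$, and has gaps that are at least $c$ and not all equal to $1$. On $\mathbb Z$, summation by parts gives
\[
\sum_j|h_{a+1-j}-h_{a-j}|\,|c_j-b_a|=\sum_jh_{a-j}(c_{j+1}-c_j)=\frac{M_a+M_{a+1}}2 .
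\]
So every gap is an average, with positive weights, of all the $\ell_j=(\Delta_{j-1}+\Delta_j)/2$. Recenter once more along indices where the gaps approach their supremum. In the new limit the supremum is attained, so all gaps equal it. Since $x_j-j$ is still bounded, the supremum is $1$. The same argument shows that the infimum is $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
Let $J$ be the Jacobian, and let $J_0$ be that of the periodic array of the same size. Both are $n\times n$ matrices with $n=dN_1\cdots N_d$. The matrix $J$ is given by (\ref{jac}), summed over interior faces. By Lemma~\ref{chain}, its entries are bounded by $Ce^{-\beta|r-s|^2/2}$, and its rows approach those of $J_0$ in $\ell^2$ as $r$ moves away from the boundary. In the Frobenius norm this gives $\|J-J_0\|_F^2=o(n)$.

For $K=1$ the $\kappa_i$ coincide. By (\ref{psi}), conjugation with ${\rm diag}(\psi(k_i)^{1/2})$ makes $\hat J(k)$ real symmetric, and $\psi$ lies between positive constants. Hence $J_0=GYG^{-1}$ with $Y$ Hermitian and with $\|G\|$, $\|G^{-1}\|$ bounded uniformly in the size. Therefore $G^{-1}JG=Y+D$ with $\|D\|_F^2=o(n)$.

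Kahan \cite{kahan} proved that for Hermitian $Y$ and arbitrary $D$, the eigenvalues of $Y$ and $Y+D$ can be paired so that the squared moduli of their differences sum to at most $2\|D\|_F^2$. (For related results on limiting spectra see \cite{gs}.) So $J$ and $J_0$ have the same limiting distribution, and that of $J_0$ is obtained from Riemann sums in $k$.

If $V<R^2/6$, the shear wave and continuity give a positive eigenvalue on an open set of $k$. If $V\ge R^2/6$, we showed above that all eigenvalues are negative for every $k\ne0$. The last two claims follow.
\end{proof}

\paragraph*{\sl The radial power. --}
For the radial rule the sums in (\ref{jac}) do not factorize. We do not obtain the exact border, but both phases persist.

\begin{proposition}\label{radial}
Let $\varphi(x)=x|x|^{K-1}$ with $K\ge0$, let $d\ge2$ and $\delta_i=1$, and let the array be periodic with all $N_i\ge2$. There are $0<\sigma_-\le\sigma_+<\infty$, depending only on $K$ and $d$, such that the grid is unstable for $\sigma<\sigma_-$ and stable for $\sigma>\sigma_+$.
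\end{proposition}

\begin{proof}
Formula (\ref{jac}), translation invariance and symmetry give $\hat J(k)=-\sum_{s\ne0}(1-\cos k\cdot s)\,\Gamma_s$, with
\[
\Gamma_s=\sum_{|s'-s|=1}(g_s-g_{s'})\int_{{\rm face}(s,s')}\varphi(v)(v-s)^{\sf T}.
\]
For a wave vector $ke_1$ the matrix $\hat J$ is diagonal, by reflection symmetry. As $\sigma\to0$, the entry $(\Gamma_{\pm e_1})_{22}$ tends to $-\int_{{\rm face}(0,e_1)}|v|^{K-1}v_2^2<0$, while $\sum_{s\ne\pm e_1}s_1^2\|\Gamma_s\|\to0$. Since $1-\cos ks_1\le s_1^2(1-\cos k)$, we get $\hat J_{22}>0$ for small $\sigma$ and all $0<|k|\le\pi$.

For $\sigma\ge1$ put $\eta=s/\sigma$. Taylor expansion of $g$ and $\varphi$ gives, uniformly in $s\ne0$,
\[
\Gamma_s=\sigma^{K-1}\Big[\,|\eta|^{K-1}e^{-|\eta|^2/2}\,\eta\eta^{\sf T}+O\big(\sigma^{-1}e^{-|\eta|^2/4}\big)\Big].
\]
For a unit vector $U\in\mathbb C^d$ and $k\ne0$ consider the quotient
\[
\frac{-\Re U^*\hat J(k)U}{\sigma^{K+d-1}\min(1,\sigma^2|k|^2)} .
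\]
The error term contributes $O(1/\sigma)$. Take any sequence with $\sigma\to\infty$. After passing to a subsequence, $U$ converges, and one of three cases occurs. With $f(\eta)=|\eta|^{K-1}e^{-|\eta|^2/2}|\eta\cdot U|^2$, the quotient tends to
\begin{itemize}
\item $\hf\int(e\cdot\eta)^2f$, if $\sigma k\to0$ and $k/|k|\to e$;
\item $\int(1-\cos\zeta\cdot\eta)f\,/\min(1,|\zeta|^2)$, if $\sigma k\to\zeta\ne0$;
\item $\int f$, if $\sigma|k|\to\infty$, since summation by parts bounds the cosine part by $O(1/\sigma|k|)$.
\end{itemize}
All three limits are positive. So for large $\sigma$ the Hermitian part of $\hat J(k)$ is negative definite for all $k\ne0$.
\end{proof}

\paragraph*{\sl The admissible learning rate. --}
We return to the coordinatewise rule on a fixed periodic array, with $0\le K\le7$, independent stimuli and constant $\varepsilon$. Start on the grid. Let $u$ be the displacement from it, with the mean over the array removed, and let $\tau$ be the first time at which $|u|>\rho$. For small $\rho$ the determinant of the $d$ lattice edges at each neuron is positive before $\tau$. The crossproduct measure of \cite{mc} then detects no defect.

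\begin{theorem}\label{life}
For all sufficiently small $\rho$ there are $c,C,\varepsilon_0>0$ such that the following holds for $\varepsilon\le\varepsilon_0$.
\begin{itemize}
\item[(a)] If the grid is stable, then $\mathbb P(\tau\le n)\le Cn\,e^{-c/\varepsilon}$ for all $n\ge1$.
\item[(b)] If the grid is unstable, and $\sigma$ lies outside a discrete set that depends on $K$ and the array, then $\mathbb E\,\tau\le C\varepsilon^{-1}\ln(1/\varepsilon)$.
\end{itemize}
\end{theorem}

\begin{proof}
We use standard Lyapunov drift arguments. By translation invariance $u$ is a Markov chain. For $|u|\le\rho$ its step is $\varepsilon\xi$, with $|\xi|\le C$ and $\mathbb E\,\xi=Ju+o(|u|)$. Here $J$ is the Jacobian divided by the volume and restricted to $k\ne0$. The increment of a quadratic form $W$ in one step is $\Delta W=\varepsilon\nabla W\cdot\xi+\varepsilon^2W(\xi)$.

(a) Choose $W$ positive definite with $\nabla W\cdot Ju=-2|u|^2$. For small $\rho$ and a small fixed $\theta>0$, Hoeffding's lemma gives
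\[
\mathbb E\,e^{\theta\Delta W/\varepsilon}\le e^{-\theta|u|^2/2+C\varepsilon}.
\]
The right side exceeds one only if $|u|^2=O(\varepsilon)$, and there $e^{\theta W/\varepsilon}$ is bounded. So before $\tau$ the mean of $e^{\theta W/\varepsilon}$ grows by at most a constant per step. At time $\tau$ its value is at least $e^{c/\varepsilon}$. Markov's inequality proves (a).

(b) The product of all sums $\lambda+\lambda'$ of two eigenvalues of $J$ is analytic in $\sigma$. By Theorem~\ref{main}(a) it is nonzero for large $\sigma$. Outside its discrete zero set, the real matrix $J$ has no eigenvalue on the imaginary axis. Split $u=u_++u_-$ into its unstable and stable parts, and choose positive definite forms $W_\pm$ with $\nabla W_\pm\cdot Ju_\pm=\pm|u_\pm|^2$.

The noise excites the unstable part. Indeed, at $u=0$ and for a stimulus $v_i=\delta_i(s_i+t_i)$, the pairing of $\xi$ with a left eigenvector of $\hat J(k)$ is a nontrivial linear combination of the functions
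\[
t_i\mapsto\sum_jh_je^{\I jk_i}\varphi(j+t_i),\qquad i=1,\dots,d.
\]
These depend on different variables, and none is constant. For odd integer $K$ each is a polynomial with leading coefficient $Hp(k_i)>0$; for other $K$ it is not analytic at $0$. Hence $\mathbb E\,W_+(\xi_+)>0$ at $u=0$.

Put $W=W_+-\gamma W_-$, with $\gamma>0$ so small that $\mathbb E\,W(\xi)>0$ at $u=0$. By continuity, for $|u|\le\rho$ with $\rho$ small,
\[
\mathbb E\,\Delta W\ge c\,\varepsilon(|u|^2+\varepsilon),\qquad|\Delta W|\le C\varepsilon(|u|+\varepsilon).
\]
Let $f(W)={\rm arsinh}(W/\Lambda\varepsilon)$ with a large constant $\Lambda$. Then $f'=(\Lambda^2\varepsilon^2+W^2)^{-1/2}$ changes by at most a factor $2$ during one step, and $|f''|\le f'/\Lambda\varepsilon$. Taylor's formula gives
\[
\mathbb E\,\Delta f\ge f'(W)\,(c-C/\Lambda)\,\varepsilon\,(|u|^2+\varepsilon)\ge c'\varepsilon ,
\]
because $1/f'\le\Lambda\varepsilon+C|u|^2$. The process $f$ starts at $0$ and is at most $C\ln(1/\varepsilon)$ up to time $\tau$. Optional stopping proves (b).
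\end{proof}

\paragraph*{\sl Discussion. --}
For the grid state, the single inequality $V\ge R^2\Theta$ accounts for the neighborhood width, the nonlinearity and the shape of the cells in every dimension. Crossing this border changes the order of the admissible learning rate. On the stable side, a run of $n$ steps stays near the grid with high probability for learning rates up to a constant times $1/\ln n$. On the unstable side, under the conditions of Theorem~\ref{life}(b), a rate of order $(\ln n)/n$ already drives it away with probability at least $1/2$. The collapse at small widths and the advantage of $K>1$ over $K<1$ reported in \cite{mc} thus have exact counterparts.

Several points remain open. Shearing away from the grid need not create an orientation defect, so we do not identify $\sigma_c(1)\approx0.466$ with the value of about $0.3$ that \cite{mc} obtained from defect and distance criteria on a $10\times10$ array. On the stable side, Theorem~\ref{free} does not exclude a vanishing fraction of unstable modes caused by the free boundary, so the question of \cite{cfp} is decided here only in the unstable regime. We have not found the exact border for the radial power with $K\ne1$, for $K>7$, or for nonuniform inputs.

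\begin{thebibliography}{99}\small
\bibitem{kohonen} T. Kohonen, Self-organized formation of topologically correct feature maps, Biol. Cybern. {\bf 43}, 59--69 (1982).
\bibitem{mc} F. Molle and J. C. Claussen, Investigation of topographical stability of the concave and convex Self-Organizing Map variant, Lecture Notes in Computer Science {\bf 4131}, 208--215 (2006).
\bibitem{zg} Y. Zheng and J. F. Greenleaf, The effect of concave and convex weight adjustments on self-organizing maps, IEEE Trans. Neural Networks {\bf 7}, 87--96 (1996).
\bibitem{vc} T. Villmann and J. C. Claussen, Magnification control in self-organizing maps and neural gas, Neural Computation {\bf 18}, 446--469 (2006).
\bibitem{bfp} M. Bena\"{\i}m, J.-C. Fort and G. Pag\`es, Convergence of the one-dimensional Kohonen algorithm, Adv. Appl. Probab. {\bf 30}, 850--869 (1998).
\bibitem{rs} H. Ritter and K. Schulten, Convergence properties of Kohonen's topology conserving maps: fluctuations, stability, and dimension selection, Biol. Cybern. {\bf 60}, 59--71 (1988).
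\bibitem{dhv} R. Der, M. Herrmann and T. Villmann, Time behavior of topological ordering in self-organizing feature mapping, Biol. Cybern. {\bf 77}, 419--427 (1997).
\bibitem{schew} J. Schewtschenko, General Riemannian SOM, diploma thesis, Bielefeld (2009), arXiv:1505.03917.
\bibitem{fp} J.-C. Fort and G. Pag\`es, On the a.s.\ convergence of the Kohonen algorithm with a general neighborhood function, Ann. Appl. Probab. {\bf 5}, 1177--1216 (1995).
\bibitem{cfp} M. Cottrell, J.-C. Fort and G. Pag\`es, Theoretical aspects of the SOM algorithm, Neurocomputing {\bf 21}, 119--138 (1998), arXiv:0704.1696.
\bibitem{kahan} W. Kahan, Spectra of nearly Hermitian matrices, Proc. Amer. Math. Soc. {\bf 48}, 11--17 (1975).
\bibitem{gs} L. Golinskii and S. Serra-Capizzano, The asymptotic properties of the spectrum of nonsymmetrically perturbed Jacobi matrix sequences, J. Approx. Theory {\bf 144}, 84--102 (2007).
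\end{thebibliography}
\end{document}
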